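# First-Order Capacity Regions of Almost All Broadcast Channels with Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rate equivocation region of a two-receiver broadcast channel that has no special structure. The input alphabet is arbitrary and fixed, and the transition matrices are drawn uniformly at random with $m$ outputs. The secrecy capacities, and the gain from serving the two receivers differently, then live on the scale $m^{-1/2}$. We show that, with probability tending to one, randomized time division attains the region up to $o(m^{-1/2})$ for a common message and two private messages, either one of which may be confidential. In particular, Marton's inner bound is tight to first order for almost all broadcast channels. The same holds for two confidential messages when the total rate approaches capacity, and for their secrecy capacity region when the input is binary. These results follow from a deterministic converse for all channels near a smooth base channel, where the standard outer bound can be loose. The converse rests on a new inequality: the normalized mutual information of an arbitrary $n$-letter input is semiconcave in the channel, with a constant independent of $n$. We also find the exact secrecy sum capacity of every binary-input channel.

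## I. Introduction

Wyner [1] and Csiszár and Körner [2] determined how much can be sent to one receiver of a broadcast channel while being hidden from the other. Liu, Marić, Spasojević and Yates [3] gave each receiver its own confidential message. Xu, Cao and Chen [4] added a common message and bounded the full rate equivocation region. Their inner and outer bounds meet for less noisy, deterministic and semi-deterministic channels.

The general problem contains the ordinary broadcast channel, for which Huang, Liu and Liu [6] recently showed that Marton's inner bound [5] is not always optimal. The known capacity theorems rely on an ordering of the receivers, a deterministic component, a product or sum structure, or Gaussian noise. It is natural to ask what happens for a typical channel.

In this work we fix an input alphabet of any size $q$ and draw the two transition matrices uniformly at random with $m$ outputs. As $m$ grows, both receivers approach the same limiting channel. Everything that distinguishes the problem from a point-to-point one then appears at order $m^{-1/2}$. We determine the following objects up to an error $o(m^{-1/2})$:

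1. For every $q$, the region of $(R_0,R_1,R_2,R_{e1})$. This includes the capacity region of the ordinary broadcast channel.
2. For every $q$, the region of $(R_0,R_1,R_2,R_{e1},R_{e2})$ when the total rate approaches capacity.
3. For $q=2$, the secrecy capacity region for two confidential messages.

In each case the answer is the inner bound of [4], restricted to laws under which each input letter serves only one private message. Randomness is used only to place the channel near a smooth base channel. The converse itself is deterministic.

The converse regards the information carried by a fixed code as a function of the channel. We show that this function is concave up to a quadratic error that does not grow with the block length. A separation argument then turns the independence of the messages into an identity between four laws of posterior distributions. That identity forces time division.

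These results are asymptotic, and we do not claim exact optimality at any finite $m$. For two confidential messages with $q\ge3$ and total rate below capacity, we obtain an outer bound but do not show that it is tight.

Section II gives the model and earlier results. Section III describes the achievable region. Section IV contains the outer bound and its consequences, and Section V concludes. The longer proofs are in the appendices.

## II. Problem Formulation and Previous Results

### A. Problem Statement

A discrete memoryless broadcast channel with two confidential messages (DMBC-2CM) has a transition law $p(y_1,y_2|x)$ on finite alphabets, with $|\mathcal X|=q\ge 2$. A stochastic encoder maps independent uniform messages $W_0,W_1,W_2$, of rates $R_0,R_1,R_2$, to $X^n$. Receiver $j$ must decode $(W_0,W_j)$ with vanishing error probability. The equivocation requirements are
$$\liminf \tfrac1nH(W_1|Y_2^n)\ge R_{e1},\qquad \liminf\tfrac1nH(W_2|Y_1^n)\ge R_{e2}.$$
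The rate equivocation region $\mathcal C$ is the closure of the set of achievable $(R_0,R_1,R_2,R_{e1},R_{e2})$. Its section $R_0=0$, $R_j=R_{ej}$ is the secrecy capacity region. Logarithms are natural.

Let $\Delta$ be the simplex of distributions on $\mathcal X$. Let $C_0(\Delta)$ be the space of continuous functions on $\Delta$ that vanish at the vertices, with the supremum norm. We write $\langle\mu,u\rangle=\int u\,d\mu$.

For a channel $K$ with input alphabet $\mathcal X$ and any output space, let $\phi_K(p)$ be its mutual information at input law $p$. Then $\phi_K\in C_0(\Delta)$, and the capacity is $C(K)=\max\phi_K$. Let $\phi_1,\phi_2$ be these functions for the two receivers, and put
$$f=\phi_1-\phi_2 .$$
With $\hat f$ and $\check f$ the upper concave and lower convex envelopes of $f$, define
$$C_1=\max(f-\check f),\qquad C_2=\max(\hat f-f),\qquad C_\Sigma=\max(\hat f-\check f).$$
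By [2], $C_j$ is the secrecy capacity of receiver $j$ alone. The use of envelopes follows [7].

### B. Related Work

The inner bound of [4, Theorem 1] is the union, over $(U,V_1,V_2)\to X\to(Y_1,Y_2)$, of the nonnegative tuples with $R_{ej}\le R_j$ and
$$\begin{aligned}
R_0&\le I_U:=\min\{I(U;Y_1),I(U;Y_2)\},\\
R_0+R_j&\le I_U+I(V_j;Y_j|U),\qquad j=1,2,\\
R_0+R_1+R_2&\le I_U+I(V_1;Y_1|U)+I(V_2;Y_2|U)-I(V_1;V_2|U),
\end{aligned}\tag{1}$$
$$R_{e1}\le I(V_1;Y_1|U)-I(V_1;Y_2V_2|U),\qquad R_{e2}\le I(V_2;Y_2|U)-I(V_2;Y_1V_1|U).\tag{2}$$
The inequalities (1) alone describe Marton's region with a common message. From the outer bound we need the following part.

**Proposition 1** ([4, Theorem 2]). *For every tuple in $\mathcal C$ there is $(U,V_1,V_2)\to X\to(Y_1,Y_2)$ such that the first two lines of (1) hold and*
$$R_0+R_1+R_2\le I_U+\min\{I(V_1;Y_1|U)+I(V_2;Y_2|UV_1),\ I(V_2;Y_2|U)+I(V_1;Y_1|UV_2)\},\tag{3}$$
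$$R_{e1}\le I(V_1;Y_1|U)-I(V_1;Y_2|U),\qquad R_{e2}\le I(V_2;Y_2|U)-I(V_2;Y_1|U).\tag{4}$$

The rate part of this bound belongs to the family of outer bounds in [8], [9]. Stronger converses have given the capacity regions of certain product channels [10] and sum channels [11]. The latter work uses the auxiliary receivers of Gohari and Nair [12]. The multi-antenna Gaussian channel with two confidential messages was solved in [13].

Randomized time division goes back to Hajek and Pursley [14]. Geng, Jog, Nair and Wang [15] showed that it attains Marton's sum rate for binary inputs. That result compares two single-letter inner bounds, whereas ours compares time division with all codes.

Our proof borrows several ideas.

- We evaluate a code on auxiliary receivers, as in [12].
- We select these receivers through first-order optimality conditions, in the spirit of channel enhancement [16].
- Mutual information is known to be concave in the signal-to-noise matrix of a Gaussian channel [17], and the analogous property fails for general channels [18]. Our Lemma 3 is a substitute with an error term independent of $n$.
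- That lemma is related to the Wasserstein continuity of entropy [19], which gives first-order estimates. We need a one-sided second-order estimate.

## III. An Achievable Rate Equivocation Region

Call the law of $(U,V_1,V_2,X)$ a *time-division law* if, for every value of $U$, at least one of $V_1,V_2$ is constant. For such a law,
$$I(V_1;V_2|U)=0,\qquad I(V_1;Y_2V_2|U)=I(V_1;Y_2|U),$$
and symmetrically with the indices exchanged.

Let $\mathcal R_{TD}$ be the closure of the union, over finite time-division laws, of the nonnegative tuples that satisfy $R_{ej}\le R_j$, (1) and (2). Here a negative right side in (2) is replaced by zero. By quantization, laws with infinite auxiliary alphabets give nothing outside this closure.

**Theorem 1.** $\mathcal R_{TD}\subseteq\mathcal C$.

Apart from the convention on negative right sides, this is a special case of [4, Theorem 1]. Appendix A gives a short proof.

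*Remark 1:* The total rate in $\mathcal R_{TD}$ is largest when the nonconstant $V_j$ equals $X$. Its maximum is therefore
$$\max_{\alpha,\beta}\ \min\{\phi_1(\bar p)-\langle\beta,f\rangle,\ \phi_2(\bar p)+\langle\alpha,f\rangle\}.\tag{5}$$
Here $\alpha,\beta$ are nonnegative measures on $\Delta$ whose sum is a probability measure, and $\bar p$ is the barycenter of that sum.

## IV. Outer Bounds

Given a channel $J$, let $\nu$ be the law of the posterior distribution of a uniform input. The posterior is a sufficient statistic, so we may take the output of $J$ to be a point $y\in\Delta$, with
$$J(dy|x)=q\,y_x\,\nu(dy).$$
Every probability measure on $\Delta$ with uniform barycenter defines a channel in this way. Moreover,
$$\phi_J=\int\psi_y\,\nu(dy),\qquad \psi_y(p)=q\Big[\sum_xp_xy_x\log y_x-(p\cdot y)\log(p\cdot y)\Big].$$

**Definition.** $J$ is *smooth* if $\nu$ dominates a positive multiple of Lebesgue measure on some nonempty open subset of $\Delta$.

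For smooth $J$, the function $\phi_J$ is positive away from the vertices. Our main result is the following. Distances between tuples are in the maximum norm.

**Theorem 2.** *Let $J$ be smooth, let $\mathcal G\subset C_0(\Delta)$ be compact, and let $\delta>0$. There is $\varepsilon_0>0$ with the following property. Suppose that $0<\varepsilon<\varepsilon_0$, that a DMBC-2CM satisfies*
$$\phi_1,\phi_2\in\phi_J+\varepsilon\mathcal G,$$
*and that $R\in\mathcal C$.*

*(a) If $R_{e2}=0$ or $R_{e1}=0$, then $R$ is within $\delta\varepsilon$ of $\mathcal R_{TD}$.*

*(b) If $R_0+R_1+R_2\ge C(J)-\varepsilon_0$, then $R$ is within $\delta\varepsilon$ of $\mathcal R_{TD}$.*

*(c) In all cases there is $\tau\in[0,1]$ with $R_{e1}\le\tau C_1+\delta\varepsilon$ and $R_{e2}\le(1-\tau)C_\Sigma+\delta\varepsilon$.*

*Proof:* See Appendix D, which builds on the next subsection. ∎

The hypothesis involves only the two functions $\phi_1,\phi_2$. It imposes no ordering on the receivers, and their transition matrices need not be close to each other.

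### A. The information of a code as a function of the channel

Let $(T,X^n)$ have any finite joint law, and let $\bar p$ be the average of the marginals of $X_1,\dots,X_n$. Write $K^n$ for the output of $n$ independent uses of $K$ on $X^n$, and define
$$r_T(K)=\tfrac1nI(X^n;K^n|T).$$
Let $\mu_T(K)$ be the law of the posterior of $X_i$ given $T$ and all outputs except the $i$th, averaged over $i$. This is a probability measure on $\Delta$ with barycenter $\bar p$.

The first lemma collects standard facts. It uses the telescoping argument of [2], and (b) is an approximate form of the tensorization of the less noisy order [20].

**Lemma 1.**

*(a) $|r_T(K)-r_T(K')|\le\|\phi_K-\phi_{K'}\|$.*

*(b) Suppose that $\|\phi_{K'}-\phi_K-e\|\le\eta$ for a concave function $e$. Then, for any $T'$ jointly distributed with $(T,X^n)$,*
$$I(T';K^n|T)\le I(T';K'^n|T)+2n\eta .$$

*(c) $\langle\mu_T(K),\phi_K\rangle\le r_T(K)\le\phi_K(\bar p)$.*

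Now fix a smooth $J$. Choose an open box $O$, with closure in the interior of $\Delta$, on which $\nu\ge c_0\,\mathrm{Leb}$ for some $c_0>0$. Let
$$\mathcal S=\Big\{\sigma\in C_c^\infty(O):\ \int y_x\sigma(y)\,dy=0\ \text{ for all }x\Big\}.$$

**Lemma 2.** *The functions $\int\psi_y\,\sigma(y)\,dy$, $\sigma\in\mathcal S$, are dense in $C_0(\Delta)$.*

Given $\sigma_1,\dots,\sigma_d\in\mathcal S$ and $\theta\in\mathbb R^d$, put
$$\sigma_\theta=\sum_i\theta_i\sigma_i,\qquad \Lambda\theta=\int\psi_y\,\sigma_\theta(y)\,dy .$$
Let $B$ be a closed ball around $0$ on which $\|\sigma_\theta\|_\infty\le c_0/2$. For $\theta\in B$, the measure $\nu+\sigma_\theta\,dy$ defines a channel $J_\theta$, and $\phi_{J_\theta}=\phi_J+\Lambda\theta$. We write $r_T(\theta)$ and $\mu_T(\theta)$ for $r_T(J_\theta)$ and $\mu_T(J_\theta)$.

**Lemma 3 (semiconcavity).** *The function $r_T$ is smooth on $B$, and its derivative at $\theta$ in direction $h$ is $\langle\mu_T(\theta),\Lambda h\rangle$. There is a constant $c$, independent of $n$ and of the law of $(T,X^n)$, such that for all $\theta,\theta'\in B$,*
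$$r_T(\theta')\le r_T(\theta)+\langle\mu_T(\theta),\Lambda(\theta'-\theta)\rangle+c\,|\theta'-\theta|^2 .\tag{6}$$

The three lemmas are proved in Appendix B. The derivative formula is a form of the area theorem [21]. The new ingredient is (6).

We apply these lemmas to four conditionings, indexed by $A\in\{0,1,2,12\}$:
$$T_0=W_0,\qquad T_1=(W_0,W_1),\qquad T_2=(W_0,W_2),\qquad T_{12}=(W_0,W_1,W_2).$$
Let $R_{(A)}$ be the total rate of the messages in $T_A$.

**Proposition 2.** *Fix a smooth $J$, functions $g_1,g_2\in C_0(\Delta)$ and $\eta\in(0,1)$. Fix finite sets $\mathcal F,\mathcal E\subset C_0(\Delta)$, where the members of $\mathcal E$ are concave. The following holds for all sufficiently small $\varepsilon$.*

*Suppose that $\|\phi_j-\phi_J-\varepsilon g_j\|\le\eta\varepsilon$ for $j=1,2$, and that $R\in\mathcal C$. Then there are probability measures $\mu_0,\mu_1,\mu_2,\mu_{12}$ on $\Delta$, with a common barycenter $\bar p$, such that*
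$$|\langle\mu_0+\mu_{12}-\mu_1-\mu_2,u\rangle|\le5\eta\quad(u\in\mathcal F),\qquad \langle\mu_0-\mu_1,e\rangle\ge-5\eta\quad(e\in\mathcal E),\tag{7}$$
$$R_{(A)}\le\phi_J(\bar p)-\langle\mu_A,\phi_J\rangle+\eta\qquad(A=0,1,2,12),\tag{8}$$
$$R_{e1}\le\langle\mu_0-\mu_1,f\rangle+20\eta\varepsilon,\qquad R_{e2}\le\langle\mu_2-\mu_0,f\rangle+20\eta\varepsilon,\tag{9}$$
$$R_{(12)}\le\min\{\phi_1(\bar p)-\langle\mu_1,f\rangle,\ \phi_2(\bar p)+\langle\mu_2,f\rangle\}+20\eta\varepsilon .\tag{10}$$

*Proof:* See Appendix C. ∎

*Remark 2:* In the limit, (7) becomes the identity $\mu_0+\mu_{12}=\mu_1+\mu_2$. It says that the posterior mass moved by learning $W_1$ is left in place by learning $W_2$. This is the source of time division. Proposition 1 contains no constraint of this kind.

### B. Almost all channels

Draw the rows of the two $q\times m$ matrices $p(y_1|x)$ and $p(y_2|x)$ independently and uniformly from the probability simplex. The region $\mathcal C$ depends only on these marginals. Let $J_*$ be the smooth channel whose measure $\nu$ is uniform on $\Delta$.

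**Theorem 3.** *Fix $q\ge2$, $\delta>0$ and a sequence $\gamma_m\to0$. With probability tending to one as $m\to\infty$, every $R\in\mathcal C$ has the following properties.*

*(a) If $R_{e1}=0$, or $R_{e2}=0$, or $R_0+R_1+R_2\ge C(J_*)-\gamma_m$, then $R$ is within $\delta m^{-1/2}$ of $\mathcal R_{TD}$.*

*(b) The conclusion of Theorem 2(c) holds with $\varepsilon=m^{-1/2}$.*

*Moreover, $\sqrt m\,\max(C_1,C_2)$ is bounded away from zero and infinity in probability.*

*Proof:* See Appendix E. ∎

Taking $R_{e1}=R_{e2}=0$ gives a result for the ordinary broadcast channel. For every input alphabet, the capacity region of a random channel is within $o(m^{-1/2})$ of the time-division part of Marton's region. Its sum capacity is (5) up to the same error. Both statements hold in probability.

### C. Binary inputs

Let $\mathcal T$ be the triangle with vertices $(0,0)$, $(C_1,0)$ and $(0,C_2)$. Time sharing between two wiretap codes achieves $\mathcal T$.

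**Theorem 4.** *Let $q=2$.*

*(a) For every DMBC-2CM, the secrecy sum capacity is exactly $\max(C_1,C_2)$. If $C_1=C_2$, as for the binary skew-symmetric channel, the secrecy capacity region is exactly $\mathcal T$.*

*(b) Under the hypotheses of Theorem 2, every point of the secrecy capacity region is within $\delta\varepsilon$ of $\mathcal T$. For the random channel, the distance is at most $\delta m^{-1/2}$ with probability tending to one.*

*Proof:* We first show that $C_\Sigma=\max(C_1,C_2)$. Clearly $C_\Sigma\ge C_1,C_2$. Identify $\Delta$ with $[0,1]$, and let $p_0$ be the smallest maximizer of $\hat f-\check f$.

Suppose that $\check f(p_0)<f(p_0)<\hat f(p_0)$. Then $p_0$ is an interior point and both envelopes are affine near it. Their difference is therefore constant near $p_0$, which contradicts minimality. So $f$ touches one of its envelopes at $p_0$, and $C_\Sigma\le\max(C_1,C_2)$.

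Write $p_T$ for the posterior of $X$ given $T$. Adding the two inequalities in (4) and applying Jensen's inequality gives
$$R_{e1}+R_{e2}\le \mathbb Ef(p_{UV_2})-\mathbb Ef(p_{UV_1})\le\mathbb E(\hat f-\check f)(p_U)\le C_\Sigma .$$
This proves (a). For (b), label the receivers so that $C_1\le C_2$. Then $C_\Sigma=C_2$, and Theorem 2(c) or Theorem 3(b) gives the claim. ∎

### D. Comparison with the standard outer bound

Theorem 2 does not follow from Proposition 1, even without secrecy. Take $q=2$ and $J=J_*$. Choose $p^*\in(0,\frac12)$ so small that
$$\phi_J(p^*)<(1-p^*)\,\phi_J(\tfrac12).$$
Choose $g\in C_0(\Delta)$ with $g(1-p)=-g(p)$ and $\|g\|=g(p^*)=1$. Consider
$$\phi_1=\phi_J+\varepsilon g/2,\qquad \phi_2=\phi_J-\varepsilon g/2 .$$
By Lemma 2 and output quantization, finite channels realize these functions up to an arbitrarily small multiple of $\varepsilon$. This is enough for the strict comparison below.

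Averaging the two terms in (5) shows that the total rate in $\mathcal R_{TD}$ is at most $C(J)+\varepsilon/2$.

For the outer bound, let $U$ be constant and $X$ uniform. Let $V_1$ induce the posteriors $0$ and $1-p^*$, and let $V_2$ induce the posteriors $p^*$ and $1$. Append an independent uniform bit to $V_1$, and append its modulo-two sum with $X$ to $V_2$. This makes $X$ a function of $(V_1,V_2)$ without changing either posterior law. Both terms in (3) then equal
$$C(J)+\frac{\varepsilon}{2(1-p^*)} .$$
By the choice of $p^*$, the individual bounds on $R_1$ and $R_2$ exceed half of this value for small $\varepsilon$. So the rate constraints of Proposition 1 exceed the sum capacity by a fixed multiple of $\varepsilon$.

## V. Conclusion

Near a smooth base channel, and hence for almost all channels with large output alphabets, randomized time division is optimal to first order. This covers the ordinary broadcast channel and the channel with one confidential message, for every input alphabet. It covers two confidential messages at full rate, and their secrecy capacity region for binary inputs.

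Two questions remain open. The first is whether $C_\Sigma$ can be replaced by $C_2$ in Theorem 2(c) when $q\ge3$. This would follow if Proposition 2 also gave the second inequality of (7) with $\mu_2$ in place of $\mu_1$, for the same four measures. The second is whether time division is exactly optimal for large $m$.

## Appendix A. Proof of Theorem 1

Fix a finite time-division law. Put
$$a_j=I(V_j;Y_j|U),\qquad b_1=I(V_1;Y_2|U),\qquad b_2=I(V_2;Y_1|U).$$
Codebook rates are reduced by an arbitrarily small amount, which we suppress because $\mathcal C$ is closed.

**Code.** Generate cloud centers $u^n(k)$ at rate $I_U$. For each center, generate independent satellite codebooks $v_j^n(k,i_j)$ at rates $a_j$. The leading bits of $i_j$ carry a part of $W_j$ of rate $\min(R_j,a_j)$. The index $k$ carries $W_0$ and the remaining private bits. They fit because (1) is equivalent to
$$R_0+(R_1-a_1)^++(R_2-a_2)^+\le I_U .$$
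All unused index bits are chosen uniformly at random, and the input is drawn letter by letter from $p(x|u,v_1,v_2)$. Receiver $j$ decodes $k$ and then $i_j$ by joint typicality.

**Equivocation.** Assume $a_1>b_1$, since otherwise there is nothing to prove. Let $M$ be the leading part of $i_1$, of rate $a_1-b_1$. Because $I(V_1;Y_2|UV_2)=b_1$, the rest of $i_1$ can be decoded from $(Y_2^n,k,i_2,M)$. On average over codebooks, Fano's inequality gives
$$H(M|Y_2^n,k,i_2)\ge H(i_1)-I(i_1;Y_2^n|k,i_2)-o(n)\ge n(a_1-b_1)-o(n).$$
So $M$ has vanishing leakage rate. The message $W_1$ contains a part of $M$ of rate $\min(R_1,a_1-b_1)$, which gives the required equivocation. The same argument applies to $W_2$. Some codebook makes the sum of the error probabilities and leakage rates small. ∎

## Appendix B. Proofs of the Lemmas

### Proof of Lemma 1

Take the outputs of $K$ and $K'$ to be conditionally independent given $X^n$. Let $p_i^T$ be the posterior of $X_i$ given $T$, the outputs of $K'$ before time $i$, and the outputs of $K$ after time $i$. Replacing $K$ by $K'$ one letter at a time gives
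$$r_T(K')-r_T(K)=\frac1n\sum_i\mathbb E\,(\phi_{K'}-\phi_K)(p_i^T).$$
This proves (a).

For (b), note that $I(T';K^n|T)=n\,[r_T(K)-r_{TT'}(K)]$. Subtract the displayed identity for $(T,T')$ from the one for $T$. Jensen's inequality gives $\mathbb Ee(p_i^T)\ge\mathbb Ee(p_i^{TT'})$, and (b) follows.

For (c), the chain rule writes $r_T(K)$ as the average of $\phi_K$ at the posterior of $X_i$ given $T$ and the earlier outputs. Since $\phi_K$ is concave, further conditioning lowers this average, and removing the conditioning raises it. ∎

### Proof of Lemma 2

Let $\pi$ be a finite signed measure on $\Delta$ that annihilates all the stated functions. By the Hahn–Banach theorem, it suffices to show that $\pi$ is carried by the vertices.

The function $F(y)=\int\psi_y(p)\,\pi(dp)$ is orthogonal to $\mathcal S$. Hence it agrees on $O$ with a linear function of $y$. The formula for $\psi_y$ extends $F$ to a real-analytic function on the open positive orthant, homogeneous of degree one. So $F$ is linear on the whole orthant.

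Let $\pi'$ be obtained from $\pi$ by subtracting the mass $\int p_x\,\pi(dp)$ at each vertex $x$. Then
$$F(y)=-q\int(p\cdot y)\log(p\cdot y)\,\pi'(dp).$$
Put $y=\mathbf 1+tz$ and expand in $t$. We obtain
$$\int(p\cdot z)^k\,\pi'(dp)=0\qquad\text{for all }z\in\mathbb R^q\text{ and }k\ge2 .$$
Thus $\pi'$ annihilates all homogeneous polynomials of degree at least two. Since $\sum_xp_x=1$ on $\Delta$, it annihilates all polynomials. Therefore $\pi'=0$. ∎

### Proof of Lemma 3

By averaging over $T$, we may assume that $T$ is constant and $X^n\sim P$. Write $Y^n$ for the output of the auxiliary channel.

**First derivative.** Allow a different parameter at each letter. The chain rule gives
$$I(X^n;Y^n)=I(X^n;Y^{\setminus i})+I(X_i;Y_i|Y^{\setminus i}).$$
Only the last term depends on the $i$th parameter $\theta$. It equals the expectation of $\phi_J+\Lambda\theta$ at the posterior of $X_i$ given $Y^{\setminus i}$. So the mutual information is affine in each parameter separately. This proves smoothness and the derivative formula.

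**Second derivative.** Consider a segment $\theta+th$ in $B$. Put
$$\nu_t=\nu+\sigma_{\theta+th}\,dy,\qquad w_t(dy|x)=q\,y_x\,\nu_t(dy).$$
The output has density
$$Z(y^n)=\sum_{x^n}P(x^n)\prod_i q\,y_{i,x_i}$$
with respect to $\nu_t^{\otimes n}$, and $Z$ does not depend on $t$. Hence
$$I(X^n;Y^n)=\sum_i\mathbb E\log(qY_{i,X_i})-\mathbb E\log Z(Y^n).\tag{11}$$
All terms are finite. Indeed, $Z$ is bounded above, $Z(y^n)\ge P(x^n)\prod_iqy_{i,x_i}$, and $s\log s$ is bounded on $[0,1]$. The sum in (11) is affine in $t$.

The derivative of $w_t(\cdot|x)$ has density $qy_x\sigma_h(y)$. This function is smooth, is compactly supported in $O$, and has integral zero. It therefore equals $\operatorname{div}F_x$ for a smooth vector field $F_x$, tangent to $\Delta$ and compactly supported in $O$. Choosing these fields for $\sigma_1,\dots,\sigma_d$ and extending linearly gives $\|F_x\|_\infty\le c_1|h|$.

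On $O$ we have $\nu_t\ge\frac{c_0}2\mathrm{Leb}$, and the coordinates of $y$ are bounded away from zero. So we may write
$$F_x(y)\,dy=v(x,y)\,w_t(dy|x),$$
where $v$ vanishes outside $O$ and $|v|\le c_2|h|$.

Differentiate the product $\prod_iw_t(dy_i|x_i)$ twice in $t$. Each factor is affine in $t$, so only pairs $i\ne j$ contribute. Integrating by parts in $y_i$ and $y_j$ gives
$$\frac{d^2}{dt^2}\,\mathbb E\log Z=\sum_{i\ne j}\mathbb E\Big[v(X_i,Y_i)^{\mathsf T}\,\nabla_i\nabla_j\log Z(Y^n)\;v(X_j,Y_j)\Big].\tag{12}$$

Let $\tilde X^n$ be drawn from the posterior given $Y^n$, conditionally independently of $X^n$. Define
$$S_i=\frac{v(X_i,Y_i)_{\tilde X_i}}{Y_{i,\tilde X_i}},$$
with $S_i=0$ when $Y_i\notin O$. Then $|S_i|\le c_3|h|$. Differentiating $Z$ in $y_i$ along a vector $a$ multiplies its term indexed by $x^n$ by $a_{x_i}/y_{i,x_i}$. It follows that the bracket in (12) equals $\operatorname{Cov}(S_i,S_j\,|\,X^n,Y^n)$. With the same conditioning throughout,
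$$\sum_{i\ne j}\operatorname{Cov}(S_i,S_j)=\operatorname{Var}\Big(\sum_iS_i\Big)-\sum_i\operatorname{Var}(S_i)\ge-n\,c_3^2|h|^2 .$$
By (11), the second derivative of $r_T(\theta+th)$ is at most $c_3^2|h|^2$. Taylor's formula gives (6). ∎

## Appendix C. Proof of Proposition 2

**Setup.** By Lemma 2, choose $\sigma_1,\dots,\sigma_d$ so that every member of $\{g_1,g_2\}\cup\mathcal F\cup\mathcal E$ is within $\eta$ of the range of $\Lambda$. Write $\mathcal E=\{e_1,\dots,e_k\}$. Choose vectors $z_j,h_l\in\mathbb R^d$ with
$$\|\Lambda z_j-g_j\|\le\eta,\qquad \|\Lambda h_l-e_l\|\le\eta .$$
Put $\theta_j=\varepsilon z_j$. Then
$$\|\phi_j-\phi_{J_{\theta_j}}\|\le2\eta\varepsilon,\qquad \|f-\Lambda(\theta_1-\theta_2)\|\le4\eta\varepsilon .\tag{13}$$
The implied constants below depend on these fixed choices. They do not depend on $\varepsilon$, the channel, the block length or the code.

Choose a code whose rates and equivocation rates are at least the target values minus $\varepsilon^2$, and for which $H(W_0W_j|Y_j^n)\le n\varepsilon^2$ for $j=1,2$. Write $r_A$ for $r_{T_A}$, and let $r_A(Y_j)$ denote its value at receiver $j$.

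**Step 1: two tangent planes.** For $j=1,2$, set $\mu_j=\mu_{T_j}(\theta_j)$ and
$$\ell_j(\theta)=r_j(\theta_j)+\langle\mu_j,\Lambda(\theta-\theta_j)\rangle .$$
For $s\in[0,\infty)^k$, write $\theta'=\theta+\sum_ls_lh_l$. Restrict $(\theta,s)$ to a fixed compact neighborhood of the origin in $\mathbb R^d\times[0,\infty)^k$ on which $\theta,\theta'\in B$.

The function $\Lambda(\theta'-\theta)$ is within $\eta|s|_1$ of a concave function. Independence of the messages and Lemma 1(b) therefore give
$$I(W_1;J_\theta^n|W_0)\le I(W_1;J_\theta^n|W_0W_2)\le I(W_1;J_{\theta'}^n|W_0W_2)+2n\eta|s|_1 .$$
Equivalently,
$$r_0(\theta)+r_{12}(\theta')\le r_1(\theta)+r_2(\theta')+2\eta|s|_1 .$$
Define
$$G(\theta,s)=r_0(\theta)+r_{12}(\theta')-\ell_1(\theta)-\ell_2(\theta')-2\eta|s|_1 .$$
Applying Lemma 3 to $r_1$ and $r_2$ yields
$$G(\theta,s)\le O(|\theta|^2+|s|^2+\varepsilon^2).\tag{14}$$
On the other hand, Lemma 1(a) gives
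$$G(0,0)=(r_0+r_{12}-r_1-r_2)(Y_1)+O(\varepsilon)=-\tfrac1nI(W_1;W_2|W_0Y_1^n)+O(\varepsilon)\ge-O(\varepsilon).\tag{15}$$

**Step 2: choice of the auxiliary receivers.** Let $(\theta_*,s_*)$ maximize
$$G(\theta,s)-\varepsilon^{-1/2}(|\theta|^2+|s|^2).$$
Comparing with the origin and using (14) and (15), we find
$$|\theta_*|^2+|s_*|^2=O(\varepsilon^{3/2}),\qquad G(\theta_*,s_*)\le O(\varepsilon^{3/2}).\tag{16}$$
In particular, for small $\varepsilon$ the only constraints that can be active are $s_l\ge0$.

Set $\mu_0=\mu_{T_0}(\theta_*)$ and $\mu_{12}=\mu_{T_{12}}(\theta_*')$. The first-order conditions are
$$\langle\mu_0+\mu_{12}-\mu_1-\mu_2,\Lambda h\rangle=2\varepsilon^{-1/2}\,\theta_*\cdot h\qquad(h\in\mathbb R^d),\tag{17}$$
$$\langle\mu_{12}-\mu_2,\Lambda h_l\rangle-2\eta\le2\varepsilon^{-1/2}s_{*,l},\tag{18}$$
with equality in (18) when $s_{*,l}>0$.

For fixed $h$, both right sides are $O(\varepsilon^{1/4})$. So (17) gives the first part of (7), with bound $4\eta+O(\varepsilon^{1/4})$. Combining (17) and (18) gives
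$$\langle\mu_1-\mu_0,\Lambda h_l\rangle\le2\eta+O(\varepsilon^{1/4}),$$
which implies the second part. All four measures have barycenter $\bar p$.

**Step 3: two more tangent planes.** Let $\ell_0$ be the tangent plane of $r_0$ at $\theta_*$, and let $\ell_{12}$ be that of $r_{12}$ at $\theta_*'$. By Lemma 3 and (16), for $j=1,2$,
$$r_0(\theta_j)\le\ell_0(\theta_j)+O(\varepsilon^{3/2}),\qquad r_{12}(\theta_j)\le\ell_{12}(\theta_j)+O(\varepsilon^{3/2}).\tag{19}$$

Replacing $r_0,r_{12}$ by $\ell_0,\ell_{12}$ in $G$ gives an affine function. It has the same value and gradient as $G$ at $(\theta_*,s_*)$. Evaluate it at $(\theta_j,0)$, using (17) and the equality case of (18):
$$(\ell_0+\ell_{12}-\ell_1-\ell_2)(\theta_j)=G(\theta_*,s_*)+2\varepsilon^{-1/2}\big(\theta_*\cdot\theta_j-|\theta_*|^2-|s_*|^2\big).$$
Since $\theta_*\cdot\theta_j-|\theta_*|^2\le|\theta_j|^2/4$, we conclude that
$$(\ell_0+\ell_{12})(\theta_j)\le(\ell_1+\ell_2)(\theta_j)+O(\varepsilon^{3/2}),\qquad j=1,2 .\tag{20}$$

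**Step 4: the rate bounds.** Receiver 2 decodes $(W_0,W_2)$ and receiver 1 decodes $W_1$. Hence
$$R_{e1}\le\tfrac1n\big[I(W_1;Y_1^n|W_0)-I(W_1;Y_2^n|W_0W_2)\big]+O(\varepsilon^2).$$
The first term on the right is $(r_0-r_1)(Y_1)+(r_{12}-r_2)(Y_2)$. Use (13), Lemma 1(a), (19) and (20), together with $r_j(\theta_j)=\ell_j(\theta_j)$:
$$\begin{aligned}
R_{e1}&\le(\ell_0-\ell_1)(\theta_1)+(\ell_{12}-\ell_2)(\theta_2)+8\eta\varepsilon+O(\varepsilon^{3/2})\\
&\le(\ell_0-\ell_1)(\theta_1)-(\ell_0-\ell_1)(\theta_2)+8\eta\varepsilon+O(\varepsilon^{3/2})\\
&\le\langle\mu_0-\mu_1,f\rangle+16\eta\varepsilon+O(\varepsilon^{3/2}).
\end{aligned}$$
The relations (19) and (20) are symmetric in the indices $1$ and $2$. The same calculation therefore gives the bound on $R_{e2}$ in (9).

For the total rate, Fano's inequality and Lemma 1(c) give
$$R_{(12)}\le\phi_1(\bar p)-r_1(Y_1)+(r_0-r_2)(Y_2)+O(\varepsilon^2).$$
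By (19), (20) and $r_{12}\ge0$, we have $(r_0-r_2)(\theta_2)\le\ell_1(\theta_2)+O(\varepsilon^{3/2})$. Thus
$$\begin{aligned}
R_{(12)}&\le\phi_1(\bar p)-\ell_1(\theta_1)+\ell_1(\theta_2)+6\eta\varepsilon+O(\varepsilon^{3/2})\\
&\le\phi_1(\bar p)-\langle\mu_1,f\rangle+10\eta\varepsilon+O(\varepsilon^{3/2}).
\end{aligned}$$
Together with the symmetric bound, this proves (10).

Finally, Fano's inequality and Lemma 1(a) give, for each $A$,
$$R_{(A)}\le\tfrac1nI(T_A;J^n)+O(\varepsilon)\le\phi_J(\bar p)-r_A(0)+O(\varepsilon).$$
For $A=12$, start from $I(W_0W_1;Y_1^n)+I(W_2;Y_2^n|W_0W_1)$ and replace both receivers by $J$.

Each $\mu_A$ was defined at a parameter of size $O(\varepsilon^{3/4})$. Lemma 1(a) and (c) therefore give $r_A(0)\ge\langle\mu_A,\phi_J\rangle-O(\varepsilon^{3/4})$. This proves (8). ∎

## Appendix D. Proof of Theorem 2

Suppose the theorem fails for some $\delta$. Then there are numbers $\varepsilon_k\to0$, channels, and tuples in their regions that violate one fixed part of it. In part (a) we may assume $R_{e2}=0$. In part (b), the total rates are at least $C(J)-o(1)$. We usually omit the index $k$.

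**Step 1: limiting measures.** By compactness of $\mathcal G$, pass to a subsequence on which $(\phi_j-\phi_J)/\varepsilon$ converges uniformly to some $g_j$.

Apply Proposition 2 with $\eta=1/N$. Let $\mathcal F$ and $\mathcal E$ consist of the first $N$ terms of dense sequences in $C_0(\Delta)$ and in its concave cone. For each $N$, the proposition applies for all large $k$. Along a diagonal subsequence, the four measures converge weakly and their barycenters $\bar p_k$ converge to some $\bar p_\infty$.

From now on $\mu_A$ denotes the limit. Put $x_A=\langle\mu_A,\phi_J\rangle$. Every continuous function on $\Delta$ is a member of $C_0(\Delta)$ plus an affine function, and the four limits have the same barycenter. So (7) gives
$$\mu_0+\mu_{12}=\mu_1+\mu_2,\qquad \langle\mu_0-\mu_1,e\rangle\ge0\quad\text{for all continuous concave }e .\tag{21}$$
From (8),
$$R_{(A)}\le\phi_J(\bar p_k)-x_A+o(1).\tag{22}$$
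Since $f/\varepsilon$ converges uniformly, (9) and (10) hold with the limiting measures, with $\bar p=\bar p_k$, and with error $o(\varepsilon)$.

**Step 2: decomposition.** Let $\alpha$ and $\alpha'$ be the positive and negative parts of
$$\mu_0-\mu_1=\mu_2-\mu_{12}.$$
Then there are nonnegative measures $\beta,\gamma$ with
$$\mu_0=\alpha+\beta,\qquad \mu_1=\alpha'+\beta,\qquad \mu_2=\alpha+\gamma,\qquad \mu_{12}=\alpha'+\gamma .\tag{23}$$
Let $\tau$ be the common mass of $\alpha$ and $\alpha'$. The measures $\beta$ and $\gamma$ have mass $1-\tau$ and the same first moment.

By (21), $\alpha'$ dominates $\alpha$ in the convex order. Strassen's theorem [22] then provides a kernel $Q(dp'|p)$ with mean $p$ that carries $\alpha$ to $\alpha'$.

The bounds (9) now read
$$R_{e1}\le\langle\alpha-\alpha',f\rangle+o(\varepsilon),\qquad R_{e2}\le\langle\gamma-\beta,f\rangle+o(\varepsilon).\tag{24}$$
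We have
$$\langle\alpha',f\rangle\ge\langle\alpha',\check f\rangle\ge\langle\alpha,\check f\rangle,$$
so $\langle\alpha-\alpha',f\rangle\le\tau C_1$. Jensen's inequality at the common barycenter of $\beta$ and $\gamma$ gives $\langle\gamma-\beta,f\rangle\le(1-\tau)C_\Sigma$. Hence part (c) holds for large $k$.

**Step 3: a time-division law.** Fix a small $\rho\in(0,1)$. For large $k$, the vector
$$p'_k=\rho^{-1}\big(\bar p_k-(1-\rho)\bar p_\infty\big)$$
is a probability distribution. Define a law with three modes, where $U$ records the mode and the indicated label.

- With measure $(1-\rho)\alpha(dp)$, the label is $p$. Draw $V_1=p'$ from $Q(\cdot|p)$, draw $X\sim p'$, and let $V_2$ be constant.
- With measure $(1-\rho)\beta(dp)$, the label is $p$. Draw $X\sim p$, put $V_2=X$, and let $V_1$ be constant.
- With probability $\rho$, draw $X\sim p_k'$ and use $X$ itself as the label. Both $V_j$ are constant.

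The input law is exactly $\bar p_k$. For any channel $K$, with output $Y$,
$$\begin{aligned}
I(U;Y)&=\phi_K(\bar p_k)-(1-\rho)\langle\alpha+\beta,\phi_K\rangle,\\
I(V_1;Y|U)&=(1-\rho)\langle\alpha-\alpha',\phi_K\rangle,\\
I(V_2;Y|U)&=(1-\rho)\langle\beta,\phi_K\rangle .
\end{aligned}\tag{25}$$

**Step 4: the rate constraints.** By (25), the right side of the constraint on $R_{(A)}$ in (1) equals
$$\phi_J(\bar p_k)-(1-\rho)\,t_A+O(\varepsilon),\tag{26}$$
where
$$t_0=\langle\alpha+\beta,\phi_J\rangle,\quad t_1=\langle\alpha'+\beta,\phi_J\rangle,\quad t_2=\langle\alpha,\phi_J\rangle,\quad t_{12}=\langle\alpha',\phi_J\rangle .$$
By (23), $t_A\le x_A$. If $x_A>0$, then $(1-\rho)t_A<x_A$, and (22) shows that the constraint holds for large $k$. It remains to treat the cases $x_A=0$, in which $\mu_A$ is carried by the vertices.

Suppose first that $x_{12}=0$. Then $\alpha'$ and $\gamma$ are carried by the vertices, so $\langle\mu_1,f\rangle=\langle\beta,f\rangle$ and $\langle\mu_2,f\rangle=\langle\alpha,f\rangle$. By (25), the right side of the constraint on the total rate is
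$$\min\{\phi_1(\bar p_k)-(1-\rho)\langle\beta,f\rangle,\ \phi_2(\bar p_k)+(1-\rho)\langle\alpha,f\rangle\}.$$
By (10), this constraint is violated by at most $\rho\|f\|+o(\varepsilon)$. So that estimate holds for the total rate whatever the value of $x_{12}$.

Now let $A\in\{0,1,2\}$ and $x_A=0$.

- If $x_0=0$, both $\alpha$ and $\beta$ are carried by the vertices, and both private informations in (25) vanish.
- If $x_1=0$, then $\beta$ is carried by the vertices, and $I(V_2;Y_2|U)=0$.
- If $x_2=0$, then $\alpha$ is carried by the vertices, so $\alpha'=\alpha$ and $I(V_1;Y_1|U)=0$.

In each case the constraint on $R_{(A)}$ has the same right side as the constraint on the total rate. It is therefore also violated by at most $\rho\|f\|+o(\varepsilon)$.

**Step 5: the equivocation constraints.** By (24) and (25), the constraint on $R_{e1}$ in (2) is violated by at most $2\rho\|f\|+o(\varepsilon)$.

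In part (a), the constraint on $R_{e2}$ holds because $R_{e2}=0$.

In part (b), inequality (22) and $\phi_J\le C(J)$ force $x_{12}=0$. Then $\langle\gamma,f\rangle=0$, and (24) gives
$$R_{e2}\le-\langle\beta,f\rangle+o(\varepsilon).$$
By (25), this is the second constraint in (2), up to $\rho\|f\|+o(\varepsilon)$.

**Conclusion.** We have $\|f\|\le2\varepsilon\max_{g\in\mathcal G}\|g\|$. Choose $\rho$ so that every violation is smaller than $\delta\varepsilon$ for large $k$. Subtract $\delta\varepsilon$ from each coordinate of $R$ and take positive parts. The resulting tuple satisfies (1), (2) and $R_{ej}\le R_j$, so it lies in $\mathcal R_{TD}$. This contradicts the choice of the sequence. ∎

## Appendix E. Proof of Theorem 3

A uniformly random channel $K$ with $m$ outputs can be written as
$$K(y|x)=\frac{a_x\xi_{x,y}}m,\qquad a_x=\frac m{\sum_y\xi_{x,y}},$$
where the $\xi_{x,y}$ are independent standard exponential variables. Put
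$$\Psi(p,w)=\sum_xp_xw_x\log w_x-(p\cdot w)\log(p\cdot w).$$
This function is homogeneous of degree one in $w$. With $\circ$ denoting the coordinatewise product and $\xi_y=(\xi_{x,y})_x$,
$$\phi_K(p)=\frac1m\sum_{y=1}^m\Psi(p,a\circ\xi_y).$$

Let $\xi$ be a vector of $q$ independent standard exponential variables, and put
$$\Phi(p,b)=\mathbb E\,\Psi(p,b\circ\xi).$$
The direction $\xi/|\xi|_1$ is uniform on $\Delta$ and independent of $|\xi|_1$, which has mean $q$. Hence $\Phi(\cdot,\mathbf 1)=\phi_{J_*}$.

Let $D=\Delta\times[\frac12,2]^q$. The number $p\cdot w$ lies between the smallest and largest coordinates of $w$. So on $D$, the derivatives of $\Psi(p,b\circ\xi)$ in $(p,b)$ are continuous and bounded by a constant times
$$|\xi|_1\big(1+\max_x|\log\xi_x|\big),$$
which is square integrable. It follows that $\Phi$ is continuously differentiable on $D$. It also follows that the empirical process
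$$\mathbb G_m(p,b)=\frac1{\sqrt m}\sum_y\big[\Psi(p,b\circ\xi_y)-\Phi(p,b)\big]$$
converges in distribution in $C(D)$. Here we use the fact that a class of functions Lipschitz in a bounded finite-dimensional parameter, with a square-integrable Lipschitz constant, is Donsker [23, Theorem 19.5 and Example 19.7].

The vector $\sqrt m(a-\mathbf 1)$ is tight. On the event $a\in[\frac12,2]^q$, whose probability tends to one,
$$\sqrt m\,(\phi_K-\phi_{J_*})=\mathbb G_m(\cdot,a)+\sqrt m\,(a-\mathbf 1)\cdot\int_0^1\nabla_b\Phi\big(\cdot,\mathbf 1+t(a-\mathbf 1)\big)\,dt .\tag{27}$$
Both terms on the right are tight in $C(\Delta)$, and their sum vanishes at the vertices.

So for every $\kappa>0$ there is a compact $\mathcal G\subset C_0(\Delta)$ such that, for all large $m$,
$$\Pr\{\phi_1,\phi_2\in\phi_{J_*}+m^{-1/2}\mathcal G\}\ge1-\kappa .$$
Theorem 2 with $\varepsilon=m^{-1/2}$ now gives (a) and (b), since $\kappa$ is arbitrary.

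For the last assertion, let $p$ be the uniform distribution. Since $\check f\le0\le\hat f$,
$$|f(p)|\le\max(C_1,C_2)\le2\|f\| .$$
The sequence $\sqrt m\,\|f\|$ is tight by (27). The same formula shows that $\sqrt m\,f(p)$ converges to a centered normal law with variance
$$2\operatorname{Var}\big(\Psi(p,\xi)-\nabla_b\Phi(p,\mathbf 1)\cdot\xi\big).$$
This variance is positive because $\Psi(p,\cdot)$ is continuous and not affine. ∎
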